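\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Geod}{\mathrm{Geod}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\title{Magnitude homology and path space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N35, 51F99, 55P35, 55T20, 53C22}
\keywords{Magnitude homology, geodesic, loop space, Euler calculus.}

\begin{document}

\begin{abstract}
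We relate the magnitude homology of a compact metric space to its spaces of paths. First, we topologize the generators of the magnitude complex of length at most $\ell$, and prove that their compactly supported cohomology stabilizes to the cohomology of the space of paths of length at most $\ell$. This is an Eilenberg--Moore theorem which is exact in the length and requires nothing of the fundamental group or the local structure. Next, we identify the first page of the resulting spectral sequence. On a Riemannian manifold it is given by Gomi's magnitude homology groups, organized into a sheaf. Finally, we obtain a categorification theorem for a class of spaces containing both the finite metric spaces and the closed real analytic Riemannian manifolds, where the sums in the definition of magnitude are read as Euler integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
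\label{sec:introduction}

The \textit{magnitude} \cite{L} of a finite metric space $(X,d)$ is the sum of the entries of the inverse of the matrix $Z(a,b)=q^{d(a,b)}$. It is categorified by the \textit{magnitude homology} $H^\ell_n(X)=\bigoplus_{a,b}H^\ell_n(a,b)$ of \cite{H-W,L-S}, in the sense that
\begin{equation} \label{eq:finite}
Z^{-1}(a,b)=\sum_{n,\ell}(-1)^n\rank H^\ell_n(a,b)\,q^\ell .
\end{equation}
The homology is defined for infinite spaces as well, and has been studied for Euclidean sets \cite{K-Y,Jub,D-L} and under curvature bounds \cite{A}. Gomi \cite{G} computed it for geodesic spaces with a non-branching property, among them all closed connected Riemannian manifolds. Let $\Geod(a,b)$ be the set of (shortest) geodesics from $a$ to $b$, and select a reference geodesic in each of these sets. Gomi's theorem says that the odd groups vanish, and that $\bigoplus_\ell H^\ell_{2k}(a,b)$ has as a basis the set $B_k(a,b)$ of broken paths from $a$ to $b$ made of $k$ geodesics, none of which is a reference geodesic.

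This computation leaves two questions. The first, which is the stated motivation of \cite{G}, is what these groups mean in geometry. The second is what they categorify. Their rank is usually uncountable, so that \eqref{eq:finite} makes no sense. The relation to magnitude is Problem 7 in \cite{Pr}, and the absence of a categorification theorem for non-finite spaces is pointed out in \cite{D-L}. We give answers to both questions, and derive both from one theorem on path spaces.

\medskip

Let $P^{\le\ell}_n(a,b)\subset X^{n+1}$ be the space of generators of the magnitude complexes of length at most $\ell$, that is, of the sequences
$$
a=x_0\neq x_1\neq\cdots\neq x_n=b,
\qquad
d(x_0,x_1)+\cdots+d(x_{n-1},x_n)\le\ell .
$$
The collision of the last two points gives a connecting homomorphism from $H^i_c(P_n^{\le\ell}(a,b))$ to $H^{i+1}_c(P_{n+1}^{\le\ell}(a,b))$. Let $\Omega^{\le\ell}(a,b)$ be the space of paths from $a$ to $b$ of length at most $\ell$ (\S\S\ref{subsec:paths}). The \textit{injectivity radius} $\iota(X)$ is the supremum of the numbers $r$ such that any two points at distance less than $r$ are joined by exactly one geodesic. Our first result (Theorems \ref{thm:positive} and \ref{thm:general}) is:

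\begin{thm} \label{thm:main1}
For every compact metric space $X$, distinct $a,b\in X$ and $\ell\ge0$, there is a natural isomorphism in \v{C}ech cohomology
$$
\varinjlim_n H_c^{j+n-1}(P_n^{\le\ell}(a,b))\cong H^j(\Omega^{\le\ell}(a,b)).
$$
The limit is attained as soon as $n\,\iota(X)>\ell$.
\end{thm}

We prove this for arbitrary closed conditions on the endpoints, so that free loops are covered too.

Without the bound on the length, the left side is the cohomology of the classical cosimplicial model of the path space, which underlies the Eilenberg--Moore spectral sequence \cite{R}. That model is correct for simply connected finite complexes and incorrect in general. By a theorem of Beilinson \cite{D-G,Lo}, its part with $j=0$ sees only the quotients of $\Z\pi_1$ by the powers of the augmentation ideal, and hence nothing of a perfect fundamental group. Theorem \ref{thm:main1} says that bounding the length removes this defect for every compact metric space, with no loss in $\ell$. (The extension of Adams' cobar theorem in \cite{R-Z} removes simple connectivity by other means, and involves no length.) The model also differs from the broken geodesics of Morse theory \cite{M}, since the individual steps $d(x_{i-1},x_i)$ need not be small.

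\medskip

Magnitude homology appears when we pass from $n$ to $n+1$. There is a complex of sheaves $\K$ on $X\times X$ whose stalks are the reduced cohomology of the spaces $\Geod(x,y)$. Let $\K_k$ be the tensor product of its pull-backs to the first $k$ steps of a sequence. In Gomi's setting, the stalk of $\K_k$ is the compactly supported cohomology of the part of $B_k$ with given break points. If the sets $\Geod(x,y)$ are also finite, it is just the dual of the corresponding summand of $H^*_{2k}(X)$. Write $\widehat P_n^{\le\ell}(a,b)$ for the space of sequences as above, with repetitions allowed. Then we have (Theorem \ref{thm:ss}):

\begin{thm} \label{thm:main2}
For every compact metric space $X$, distinct $a,b\in X$ and $\ell\ge0$, there is a convergent spectral sequence
$$
E_1^{-k,\,j+k}=H^j(\widehat P^{\le\ell}_{k+1}(a,b);\K_k)
\Longrightarrow H^j(\Omega^{\le\ell}(a,b)).
$$
\end{thm}

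Thus the magnitude homology of a Riemannian manifold, which is built from shortest geodesics alone, assembles into the Morse theory of all the geodesics.

\medskip

We turn to categorification. Suppose that $X$ is definable in an o-minimal structure (\S\S\ref{subsec:euler}) and that $\iota(X)>0$. Examples are finite metric spaces, finite metric graphs and closed real analytic Riemannian manifolds. We replace sums over points by integrals with respect to the Euler characteristic $\chi$. So a \textit{weighting} is a function $w$ on $X$, valued in series in $q$, such that
$$
\int_X q^{d(a,b)}w(b)\,d\chi(b)=1 \qquad (a\in X),
$$
and the \textit{Euler magnitude} is $|X|_\chi=\int_X w\,d\chi$. On a finite space these are the usual weighting and magnitude. We multiply functions on $X\times X$ as matrices, again by the Euler integral, and put
$$
K(a,b)=\bigl(\chi(\Geod(a,b))-1\bigr)q^{d(a,b)},
\qquad
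\mu=\sum_{k\ge0}K^k .
$$
The following collects Theorems \ref{thm:inversion} and \ref{thm:blurred}.

\begin{thm} \label{thm:main3}
Let $X$ be a compact definable metric space with $\iota(X)>0$.
\begin{enumerate}
\item[(a)]
If $X$ is finite, then $\mu(a,b)$ is the right side of \eqref{eq:finite}. If $X$ is geodesic and non-branching, then $\mu(a,b)$ is the graded Euler characteristic of the basis of the magnitude homology:
$$
\mu(a,b)=\sum_{k\ge0}\int_{B_k(a,b)}q^{\mathrm{length}}\,d\chi .
$$
\item[(b)]
We have $Z\mu=\mu Z=\Pi$, where the coefficients of $\Pi(a,b)$ with exponents at most $\ell$ add up to $\chi(\Omega^{\le\ell}(a,b))$.
\item[(c)]
The function $w(a)=\int_X\mu(a,b)\,d\chi(b)$ is a weighting. In particular $|X|_\chi=\int_{X\times X}\mu\,d\chi$.
\item[(d)]
For $\ell>0$, the strictly blurred magnitude homology $\bigoplus_nH_n^{<\ell}(X)$ is finitely generated. Its Euler characteristic is the sum of the coefficients of $|X|_\chi$ with exponents less than $\ell$.
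\end{enumerate}
\end{thm}

A finite space has no non-constant paths, so there $\Pi$ is the identity matrix and (b) is \eqref{eq:finite}. On a real analytic manifold, for non-conjugate points $a$ and $b$, it becomes
\begin{equation} \label{eq:morse}
\int_X\mu(a,c)\,q^{d(c,b)}\,d\chi(c)=\sum_\gamma(-1)^{\ind\gamma}q^{\mathrm{length}(\gamma)},
\end{equation}
where $\gamma$ runs over all local geodesics from $a$ to $b$, and $\ind$ is the Morse index (Corollary \ref{cor:riemann}). One may summarize this as follows: magnitude homology inverts $Z$ up to the geodesics of the space. Another consequence is that a torus action with finitely many fixed points identifies $|X|_\chi$ with the ordinary magnitude of the fixed point set (Corollary \ref{cor:torus}).

We stress that $|X|_\chi$ is not the analytic magnitude of \cite{L}, to which Problem 7 in \cite{Pr} refers. The magnitude homology groups alone cannot determine the latter: segments of different lengths have isomorphic groups and different analytic magnitudes. We compare the two magnitudes for spheres at the end. We also do not claim (a) for branching geodesic spaces.

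\medskip

Some of our ingredients have precedents. Spaces of sequences with distinct neighbours occur in billiard theory \cite{F}. Shrinking a path onto its endpoint, as in Lemma \ref{lem:path}, is the elementary counterpart of the idempotence of the microlocal kernel of a unit disk bundle, whose relation to loop spaces is shown in \cite{Zh}. Euler integrals of exponentials are studied in \cite{G-H,Le}, and the finite case of Theorem \ref{thm:main3} (d) is due to Govc and Hepworth \cite{G-H}. A different extension of magnitude, which integrates over chains and geodesics against a measure, is proposed in \cite{Ha}.

\medskip

In \S\ref{sec:preliminary} we fix notation and define $\K$. In \S\ref{sec:chains} we prove Theorem \ref{thm:main1}, first for positive injectivity radius and then in general, and deduce Theorem \ref{thm:main2}. Theorem \ref{thm:main3} and the examples occupy \S\ref{sec:euler}.

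\section{Preliminary}
\label{sec:preliminary}

Throughout, $(X,d)$ is a non-empty compact metric space.

\subsection{Paths and geodesics}
\label{subsec:paths}

A \textit{path} is a $1$-Lipschitz map $u:[0,|u|]\to X$. We call $|u|\ge0$ its \textit{duration}, and write $u_-$ and $u_+$ for its initial and final points. A curve has length at most $\ell$ exactly when it can be traversed by a path of duration at most $\ell$. We extend paths constantly to $[0,\infty)$, and topologize the set $\Omega$ of paths by uniform convergence together with convergence of the durations. Restriction and concatenation are then continuous. For a closed set $R\subset X\times X$, the space
$$
\Omega^{\le\ell}(R)=\{u\in\Omega \mid (u_-,u_+)\in R,\ |u|\le\ell\}
$$
is compact by the Arzel\`a--Ascoli theorem. We write $(a,b)$ in place of $(R)$ if $R=\{(a,b)\}$.

A \textit{geodesic} is a path $f$ with $|f|=d(f_-,f_+)$. The geodesics form a compact space $\G$, and $\Geod(x,y)$ is the fibre of the endpoint map $\pi:\G\to X\times X$. It may be empty. It is a single point if $x=y$ or $d(x,y)<\iota(X)$. We call $X$ \textit{geodesic} if $\pi$ is onto, and \textit{non-branching} if two geodesics with common endpoints coincide whenever they have a third point in common. A closed connected Riemannian manifold has both properties.

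\subsection{Magnitude homology}

An \textit{$n$-chain} is a sequence $\langle x_0,\ldots,x_n\rangle$ in $X$. Its \textit{length} is $\sum_id(x_{i-1},x_i)$, and it is \textit{proper} if $x_{i-1}\neq x_i$ for all $i$. The proper chains from $a$ to $b$ of length $\ell$ freely generate a complex. Its boundary is the alternating sum of those deletions of an interior point which keep the length, and its homology is $H^\ell_n(a,b)$.

For a geodesic space, choose a reference geodesic in each $\Geod(x,y)$. Let $B_k(a,b)$ be the set of tuples $(\varphi;f_1,\ldots,f_k)$, where $\varphi$ is a $k$-chain from $a$ to $b$ and $f_i\in\Geod(\varphi_{i-1},\varphi_i)$ is not the reference geodesic. We grade $B_k(a,b)$ by the length of $\varphi$.

\begin{thm}[{Gomi \cite[\S\S3.2 and \S\S5.3]{G}}] \label{thm:gomi}
Let $X$ be a geodesic space.
\begin{enumerate}
\item[(a)]
For $a\ne b$, the group $H_2^{d(a,b)}(a,b)$ vanishes if and only if any two elements of $\Geod(a,b)$ are linked by a finite sequence in $\Geod(a,b)$ whose consecutive members meet at an interior point.
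\item[(b)]
If $X$ is non-branching, then $H^\ell_n(a,b)=0$ for odd $n$, and $\bigoplus_\ell H^\ell_{2k}(a,b)$ is the free abelian group on the graded set $B_k(a,b)$.
\end{enumerate}
\end{thm}

We denote by $\widehat P_n^{\le\ell}(R)\subset X^{n+1}$ the compact space of $n$-chains of length at most $\ell$ with $(x_0,x_n)\in R$, and by $P_n^{\le\ell}(R)$ its open subset of proper chains.

\subsection{The sheaf of geodesics}

Cohomology means sheaf (equivalently, \v{C}ech) cohomology with coefficients in $A$, which is $\Z$ or a field. Tensor products are derived. We use the following standard facts on locally compact Hausdorff spaces; see \cite[Chapter II]{Br} and \cite[\S\S2.5--2.6]{K-S}.
\begin{enumerate}
\item[(C1)]
For a compact pair, $H^*(Y,D)=H_c^*(Y\setminus D)$, and this vanishes if $D$ is a deformation retract of $Y$. A closed subset and its complement give a long exact sequence in $H^*_c$.
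\item[(C2)]
Base change and the projection formula hold for $Rg_!$ on complexes bounded below. In particular, if all fibres of $g:V\to Y$ have $H_c^*=0$, then $H_c^*(V;g^*\F)=0$ for every such complex $\F$ on $Y$.
\item[(C3)]
Cohomology takes inverse limits of compact pairs to direct limits.
\end{enumerate}

\begin{dfn}
We define $\K$ on $X\times X$ by the distinguished triangle
\begin{equation} \label{eq:K}
A_{X\times X}\longrightarrow R\pi_*A_{\G}\longrightarrow\K\longrightarrow A_{X\times X}[1].
\end{equation}
On a space with coordinates $x_0,\ldots,x_k\in X$, and possibly others, we put $p_i=(x_{i-1},x_i)$ and $\K_k=p_1^*\K\otimes\cdots\otimes p_k^*\K$. We understand $\K_0=A$.
\end{dfn}

The stalk of $\K$ at $(x,y)$ is the reduced cohomology of $\Geod(x,y)$, which is $A$ in degree $-1$ if this set is empty. Hence $\K$ vanishes on the diagonal and wherever $d(x,y)<\iota(X)$.

If $X$ is geodesic, the stalk is also the compactly supported cohomology of the complement of the reference geodesic. By the K\"unneth formula, the stalk of $\K_k$ at $\varphi$ is then the compactly supported cohomology of the part of $B_k(\varphi_0,\varphi_k)$ lying over $\varphi$. With Theorem \ref{thm:gomi} (b), this gives the description in \S\ref{sec:introduction}.

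\section{The space of proper chains}
\label{sec:chains}

We fix a closed set $R\subset X\times X$ and $\ell\ge0$, and abbreviate $P_n=P_n^{\le\ell}(R)$. The idea is to compare chains with paths inside a space of chains followed by a path.

\subsection{Chains with a tail}

Let $T$ be either $\Omega$ or $X^2$, and call its elements \textit{tails}. For $u=(y,z)\in X^2$ we put $u_-=y$, $u_+=z$ and $|u|=d(y,z)$. If a path $f$ ends at $u_-$, we define a tail $f\cdot u$ as the concatenation when $T=\Omega$, and as $(f_-,u_+)$ when $T=X^2$. In both cases the operation is continuous, $|f\cdot u|\le|f|+|u|$, and $f\cdot u=u$ if $|f|=0$.

\begin{dfn}
Let $\widehat W_n(T)$ be the compact space of $(x_0,\ldots,x_n;u)\in X^{n+1}\times T$ such that
$$
u_-=x_n,\qquad (x_0,u_+)\in R,\qquad \sum_{i=1}^nd(x_{i-1},x_i)+|u|\le\ell .
$$
Let $W_n(T)$ be the open subset on which $\langle x_0,\ldots,x_n\rangle$ is proper.
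\end{dfn}

Note that $\widehat W_n(X^2)=\widehat P_{n+1}^{\le\ell}(R)$.

\begin{lem} \label{lem:geodesic}
Fix $x,b\in X$ and $s\in\R$. For $m\ge0$, let $Y_m$ be the compact space of tuples $(f;y_0,\ldots,y_m;u)$, where $f$ is a geodesic from $x$ to $y_0$, $u\in T$ is a tail from $y_m$ to $b$, and
$$
|f|+\sum_{i=1}^md(y_{i-1},y_i)+|u|\le s .
$$
For $I\subset\{1,\ldots,m\}$, let $Y_{m,I}$ be the open subset on which $|f|>0$ and $y_{i-1}\ne y_i$ for all $i\in I$. Then $H_c^*(Y_{m,I})=0$.
\end{lem}

\begin{proof}
We use induction on the size of $I$, for all $m$ at once.

Let $I=\emptyset$. For $\theta\in[0,1]$, cut $f$ at time $\theta|f|$ into an initial part $f'$ and a final part $f''$. Replace $f$ by $f'$ and $y_0$ by $f'_+$. If $m\ge1$, keep the remaining data. If $m=0$, also replace $u$ by $f''\cdot u$. By the triangle inequality the result lies in $Y_m$. As $\theta$ goes from $1$ to $0$, this is a deformation retraction of $Y_m$ onto $\{|f|=0\}$, and (C1) gives the claim.

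Let $i\in I$. The complement of $Y_{m,I}$ in $Y_{m,I\setminus\{i\}}$ is the closed subset $\{y_{i-1}=y_i\}$. Deleting $y_i$ identifies it with some $Y_{m-1,I'}$, where $I'$ has one element fewer than $I$. The long exact sequence completes the induction.
\end{proof}

\begin{prop} \label{prop:key}
For both choices of $T$ and all $k\ge0$, we have
$$
H_c^{j+k}(W_k(T))\cong H^j(\widehat W_k(T);\K_k).
$$
In particular $H_c^*(W_k(T))=0$ if $k\,\iota(X)>\ell$.
\end{prop}

\begin{proof}
Let $U\subset X\times X$ be the complement of the diagonal. A subscript $U$ will mean restriction to $U$ followed by extension by zero. Since $\K$ vanishes on the diagonal, \eqref{eq:K} yields a distinguished triangle
$$
\mathcal E\longrightarrow\K\longrightarrow A_U[1]\longrightarrow\mathcal E[1],
\qquad \mathcal E=(R\pi_*A_\G)_U .
$$
On $\widehat W_k(T)$, put $\F_i=\K_i\otimes\bigotimes_{i<h\le k}p_h^*A_U$. Then $\F_k=\K_k$, and $\F_0$ is the constant sheaf on $W_k(T)$ extended by zero. For $1\le i\le k$ we get a distinguished triangle
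$$
\K_{i-1}\otimes p_i^*\mathcal E\otimes\bigotimes_{i<h\le k}p_h^*A_U
\longrightarrow\F_i\longrightarrow\F_{i-1}[1]\xrightarrow{\ +1\ } .
$$

We show that its first term has no cohomology. Let $V$ be the space of elements of $\widehat W_k(T)$ which satisfy $x_{h-1}\neq x_h$ for $h>i$, together with a geodesic of positive duration from $x_{i-1}$ to $x_i$. By (C2), the cohomology in question is $H^*_c(V;\K_{i-1})$. The coefficients are pulled back along
$$
g=(x_0,\ldots,x_{i-1},u_+):V\longrightarrow X^{i+1}.
$$
A non-empty fibre of $g$ is the space $Y_{m,\{1,\ldots,m\}}$ of Lemma \ref{lem:geodesic}, with $m=k-i$, $x=x_{i-1}$, $b=u_+$ and $s=\ell-\sum_{h<i}d(x_{h-1},x_h)$. Hence $H^*_c(V;\K_{i-1})=0$ by (C2).

It follows that $H^j(\F_i)\cong H^{j+1}(\F_{i-1})$ for each $i$, which proves the isomorphism. If $k\,\iota(X)>\ell$, then each point of $\widehat W_k(T)$ has a step with $d(x_{i-1},x_i)<\iota(X)$, so that $\K_k=0$.
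\end{proof}

Now take $T=\Omega$. Let $Q_n\subset W_n(\Omega)$ be the open subset $\{|u|>0\}$. Its complement is $P_n$, and
$$
H^*_c(Q_0)=H^*(\Omega^{\le\ell}(R),\Omega^{\le0}(R)).
$$
Let $S_n\subset\widehat W_{n+1}(\Omega)$ be the open subset on which $\langle x_0,\ldots,x_n\rangle$ is proper. The two closed conditions $x_n=x_{n+1}$ and $|u|=0$ divide $S_n$ into four parts:
\begin{equation} \label{eq:table}
\begin{array}{c|cc}
 & x_n=x_{n+1} & x_n\ne x_{n+1}\\ \hline
|u|=0 & P_n & P_{n+1}\\
|u|>0 & Q_n & Q_{n+1}
\end{array}
\end{equation}
The columns are $W_n(\Omega)$ and $W_{n+1}(\Omega)$, and the upper row is $W_n(X^2)$.

\begin{lem} \label{lem:path}
For $n\ge0$, the connecting homomorphism $H_c^i(Q_n)\to H_c^{i+1}(Q_{n+1})$ of the lower row of \eqref{eq:table} is bijective.
\end{lem}

\begin{proof}
We must show that the lower row has $H_c^*=0$. By (C2), it suffices to show this after fixing $x_0,\ldots,x_n$ and $b=u_+$. A non-empty fibre is the subset $\{|u|>0\}$ of the compact space of paths $u$ with
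$$
u_+=b,\qquad d(x_n,u_-)+|u|\le s
$$
for some $s$. Removing an initial segment of $u$ does not increase $d(x_n,u_-)+|u|$. So this compact space deformation retracts to its unique path of duration zero, and (C1) applies.
\end{proof}

\subsection{The case of positive injectivity radius}

Put $D_n^j=H_c^{j+n-1}(P_n)$ for $n\ge1$. The upper row and the left column of \eqref{eq:table} give connecting homomorphisms
$$
\delta:D^j_n\to D^j_{n+1},
\qquad
\partial_n:D_n^j\to H_c^{j+n}(Q_n).
$$
Lemma \ref{lem:path} gives an isomorphism $\kappa_n:H_c^j(Q_0)\to H_c^{j+n}(Q_n)$. We define
$$
\rho_n=(-1)^n\kappa_n^{-1}\partial_n:\ D_n^j\longrightarrow H^j(\Omega^{\le\ell}(R),\Omega^{\le0}(R)).
$$
As for any $3\times3$ diagram of short exact sequences, the two composites of connecting homomorphisms from $P_n$ to $Q_{n+1}$ in \eqref{eq:table} are negatives of each other. Therefore $\rho_{n+1}\delta=\rho_n$.

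\begin{thm} \label{thm:positive}
If $n\,\iota(X)>\ell$, then $\rho_n$ is an isomorphism for all $j$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, $H_c^*(W_n(\Omega))=0$. Hence $\partial_n$ is bijective.
\end{proof}

\begin{rem} \label{rem:natural}
Each space in \eqref{eq:table}, and each row and column, is the complement in a compact space of a finite union of subsets of the form $\{x_{i-1}=x_i\}$ or $\{|u|=0\}$. A $1$-Lipschitz map $X\to X'$ carrying $R$ into $R'$ induces maps of these compact spaces and of these subsets. By (C1), our groups are cohomology groups of compact pairs, and our connecting homomorphisms are those of triples. Hence $\delta$ and $\rho_n$ are natural for all such maps, injective or not. They also commute with restriction to a smaller $\ell$.
\end{rem}

\subsection{The case of general compact metric space}

We reduce to the preceding case by approximation.

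\begin{lem} \label{lem:finsler}
Let $M\subset\R^N$ be a compact smooth submanifold without boundary, not necessarily connected, and let $0<c<c'$. Then $M$ has a metric $d_M$ of positive injectivity radius such that
$$
c\|x-y\|_\infty\le d_M(x,y)\le c'\|x-y\|_\infty .
$$
\end{lem}

\begin{proof}
Put $\lambda=\sqrt{c'/c}$. For a large even $p$ and a small $\epsilon>0$, the norm $F(v)=c(\|v\|_p^2+\epsilon\|v\|_2^2)^{1/2}$ satisfies $c\|v\|_\infty\le F(v)\le\lambda c\|v\|_\infty$. Away from $0$, its square is smooth with positive definite Hessian. So $F$ restricts to a reversible Finsler structure on $M$. Let $d_F$ be the Finsler distance, which is infinite between different components. By compactness, there is $r>0$ such that points with $d_F<r$ are joined by a unique shortest path \cite[\S6.3]{B-C-S}.

We have $d_F(x,y)\ge F(x-y)$. As $M$ is smooth and compact, there is $\eta>0$ such that $d_F(x,y)\le\lambda F(x-y)$ whenever $F(x-y)\le\eta$. Put
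$$
d_M(x,y)=\min\{d_F(x,y),\ F(x-y)+(\lambda-1)\eta\}.
$$
The triangle inequality follows from those for $d_F$ and $F$ together with $d_F\ge F$. Treating the cases $F(x-y)\le\eta$ and $F(x-y)>\eta$ separately, we find $F(x-y)\le d_M(x,y)\le\lambda F(x-y)$. Finally, $d_M$ and $d_F$ agree wherever one of them is less than $(\lambda-1)\eta$. Hence they have the same short geodesics, and the injectivity radius is positive.
\end{proof}

\begin{lem} \label{lem:limit}
There is an inverse sequence of compact metric spaces $(X_k,d_k)$ of positive injectivity radius and $1$-Lipschitz maps, together with compatible $1$-Lipschitz maps $\phi_k:X\to X_k$, such that $X\to\varprojlim X_k$ is bijective and $d_k(\phi_k(x),\phi_k(y))$ increases to $d(x,y)$.
\end{lem}

\begin{proof}
Take a dense sequence $z_1,z_2,\ldots$ in $X$, and put
$$
\psi_k(x)=(d(x,z_1),\ldots,d(x,z_k))\in\R^k,\qquad C_k=\psi_k(X).
$$
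Then $\|\psi_k(x)-\psi_k(y)\|_\infty$ increases to $d(x,y)$, and the projection $\mathrm{pr}:\R^{k+1}\to\R^k$ maps $C_{k+1}$ onto $C_k$. Choose inductively open sets $V_k,U_k$ with $C_k\subset V_k\subset\overline V_k\subset U_k$, so that $U_k$ lies within distance $1/k$ of $C_k$ and $\mathrm{pr}(U_{k+1})\subset V_k$. By Sard's theorem, there is a smooth function $g_k$ on $\R^k$ which is $1$ on $V_k$, is $-1$ outside $U_k$, and has $0$ as a regular value. Then
$$
X_k=\{(v,h)\in\R^k\times\R\mid h^2=g_k(v)\}
$$
is a compact smooth hypersurface with $V_k\times\{1\}\subset X_k\subset U_k\times\R$. Define $X_{k+1}\to X_k$ by $(v,h)\mapsto(\mathrm{pr}(v),1)$, and put $\phi_k=(\psi_k,1)$.

Choose $0<c_1<c_2<\cdots$ converging to $1$. Lemma \ref{lem:finsler} provides a metric $d_k$ on $X_k$ between $c_k\|\cdot\|_\infty$ and $c_{k+1}\|\cdot\|_\infty$. All the maps are then $1$-Lipschitz, and the distances converge as claimed. In particular $X\to\varprojlim X_k$ is injective.

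A point of the limit is a sequence $(v_k,1)$ in which $v_k$ is the projection of $v_m\in U_m$ for every $m>k$. So $v_k\in C_k$. The non-empty compact sets $\psi_k^{-1}(v_k)$ decrease, and a point of their intersection maps to the given sequence.
\end{proof}

\begin{thm} \label{thm:general}
For every compact metric space $X$, closed $R\subset X\times X$ and $\ell\ge0$, the maps $\rho_n$ induce an isomorphism
$$
\varinjlim_nH_c^{j+n-1}(P_n^{\le\ell}(R))\cong H^j(\Omega^{\le\ell}(R),\Omega^{\le0}(R)).
$$
\end{thm}

\begin{proof}
Take $X_k$ as in Lemma \ref{lem:limit}, and put $R_k=(\phi_k\times\phi_k)(R)$. By compactness $R=\varprojlim R_k$. Since $d_k$ increases to $d$, a chain in $X$ has length at most $\ell$ if and only if all its images do. Likewise, a map from an interval to $X$ is $1$-Lipschitz if and only if all its images are. We therefore have continuous bijections of compact Hausdorff spaces
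$$
\widehat P_n^{\le\ell}(R)\to\varprojlim_k\widehat P_n^{\le\ell}(R_k),
\qquad
\Omega^{\le\ell}(R)\to\varprojlim_k\Omega^{\le\ell}(R_k).
$$
A proper chain has a proper image for large $k$, and durations are preserved. So these are homeomorphisms of pairs, relative to the improper chains and to the paths of duration zero.

By (C3) and Remark \ref{rem:natural}, the map $\varinjlim_n\rho_n$ for $X$ is the direct limit over $k$ of the maps $\varinjlim_n\rho_n$ for $X_k$. Each of the latter is bijective by Theorem \ref{thm:positive}.
\end{proof}

For $R=\{(a,b)\}$ with $a\neq b$, the space $\Omega^{\le0}(R)$ is empty, and we get Theorem \ref{thm:main1}. If $R$ is the diagonal, we get the free loops of length at most $\ell$ relative to the constant loops.

\subsection{The spectral sequence}

\begin{thm} \label{thm:ss}
Put $E^j_0=H^j_c(P_1^{\le\ell}(R))$, and $E_k^j=H^j(\widehat P_{k+1}^{\le\ell}(R);\K_k)$ for $k\ge1$. There is a convergent spectral sequence
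$$
E_1^{-k,\,j+k}=E^j_k\Longrightarrow H^j(\Omega^{\le\ell}(R),\Omega^{\le0}(R)).
$$
The columns with $k\,\iota(X)>\ell$ vanish.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key} for $T=X^2$, the upper row of \eqref{eq:table} gives exact sequences
\begin{equation} \label{eq:couple}
\cdots\to E_k^{j-1}\to D_k^j\xrightarrow{\ \delta\ }D_{k+1}^j\to E_k^j\to D_k^{j+1}\to\cdots
\end{equation}
for $k\ge1$. They also hold for $k\le0$, if we put $D_k=0$ for $k\le0$ and $E_k=0$ for $k<0$. This is an exact couple whose direct system is bounded below. Its spectral sequence thus converges to $\varinjlim D_k$, filtered by the images of the $D_k$. Theorem \ref{thm:general} identifies the limit.
\end{proof}

Theorem \ref{thm:main2} is the case $R=\{(a,b)\}$. Here is an application in which geodesics may branch.

\begin{cor}
Let $X$ be a geodesic space, and $A$ a field. Suppose that $H_2^s(X)=0$ for all $s$, or more generally that every $\Geod(x,y)$ is connected. Then the restriction maps between the groups $H^j(\Omega^{\le\ell}(R),\Omega^{\le0}(R))$ with $\ell\ge(j+1)\diam X$ are isomorphisms.
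\end{cor}

\begin{proof}
We first show that the former hypothesis implies the latter. Suppose that a locally constant function $\alpha$ on $\Geod(x,y)$ is not constant. By compactness, we can choose $f,g$ with $\alpha(f)\neq\alpha(g)$ which agree outside an interval $(s,t)$ of the least possible length. Every $h\in\Geod(f(s),f(t))$ can be spliced into $f$, giving $\tilde h\in\Geod(x,y)$. If $h$ and $h'$ meet at an interior point, then the geodesic which follows $h$ up to that point and $h'$ afterwards differs from each of them only on a shorter interval. Hence $\alpha(\tilde h)=\alpha(\tilde h')$. Now Theorem \ref{thm:gomi} (a) gives $\alpha(f)=\alpha(g)$, a contradiction.

So $\K$ lies in degrees at least $1$, and $E_k^j=0$ for $j<k$. By \eqref{eq:couple} and Theorem \ref{thm:general}, $\rho_{j+1}$ is bijective in degree $j$. But $P_{j+1}^{\le\ell}(R)$ does not depend on $\ell\ge(j+1)\diam X$.
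\end{proof}

\section{The Euler characteristic of magnitude homology}
\label{sec:euler}

\subsection{Euler calculus}
\label{subsec:euler}

Fix an o-minimal structure on the real field. We refer to \cite{vdD} for triangulation, Hardt triviality, definable choice and the Euler characteristic $\chi$. For a difference of compact definable sets, $\chi$ is the Euler characteristic of $H_c^*$. A \textit{constructible} function is an integer combination of indicator functions of definable sets. Its Euler integral is defined by $\int1_Y\,d\chi=\chi(Y)$, and obeys Fubini's theorem (cf.\ \cite{S}).

We call $X$ \textit{definable} if it is a compact definable subset of some $\R^N$ and $d$ is continuous and definable. A closed connected real analytic Riemannian manifold, analytically embedded, is definable in the structure of globally subanalytic sets. Indeed, $d(x,y)$ is the least norm of a vector $v$ with $\exp_xv=y$, and $\exp$ is analytic.

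Let $\Lambda$ be the ring of series $u=\sum_{\ell\ge0}c_\ell q^\ell$ with integer coefficients, which have finitely many terms below any given exponent. The partial sums $[u]_s=\sum_{\ell\le s}c_\ell$ identify $\Lambda$ with the right continuous integer-valued step functions on $[0,\infty)$. One checks on monomials that
\begin{equation} \label{eq:product}
[uv]_s=\int_{[0,s]}[u]_t[v]_{s-t}\,d\chi(t).
\end{equation}
We call $u:Y\to\Lambda$ \textit{constructible} if $[u(y)]_s$ is constructible on $Y\times[0,L]$ for every $L$. We then define its integral by
$$
\Bigl[\int_Yu\,d\chi\Bigr]_s=\int_Y[u(y)]_s\,d\chi(y).
$$
A step function $h$ is right continuous exactly when $h(s)=\int_{[0,s]}h\,d\chi$ for all $s$. By Fubini's theorem, the integral of $u$ therefore lies in $\Lambda$. By \eqref{eq:product}, products of constructible functions are constructible, and the integral is $\Lambda$-linear. For example, $[\int_Yq^{f}d\chi]_s=\chi(\{f\le s\})$ for a definable function $f\ge0$.

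Constructible functions $X\times X\to\Lambda$ now multiply as matrices, and act on constructible functions on $X$. The identity matrix $I$ is the indicator function of the diagonal. We write $\one$ for the constant function $1$ on $X$, and $Z(a,b)=q^{d(a,b)}$.

\begin{dfn}
A \textit{weighting} is a constructible $w:X\to\Lambda$ with $Zw=\one$. If one exists, the \textit{Euler magnitude} is $|X|_\chi=\int_Xw\,d\chi$.
\end{dfn}

As in the finite case, the choice of $w$ does not matter: the symmetry of $Z$ gives $\int w=\int w\cdot Zw'=\int w'$ for two weightings.

\subsection{M\"obius inversion}

From now on, $X$ is definable and $\iota=\iota(X)>0$, unless stated otherwise. Take an integer $m>\diam X/\iota$. Evaluation at equally spaced times is a homeomorphism from $\G$ onto the definable set of $m$-chains with $d(x_{i-1},x_i)=d(x_0,x_m)/m$ for all $i$. So we regard $\G$ as definable, and choose reference geodesics definably. The matrix
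$$
K(a,b)=(\chi(\Geod(a,b))-1)q^{d(a,b)}
$$
is constructible and symmetric. Since $[K^k(a,b)]_s=0$ for $s<k\iota$, the same holds for $\mu=\sum_kK^k$.

\begin{thm} \label{thm:inversion}
Let $X$ be a compact definable metric space with $\iota(X)>0$.
\begin{enumerate}
\item[(a)]
If $X$ is finite, then $\mu(a,b)=\sum_{n,\ell}(-1)^n\rank H^\ell_n(a,b)q^\ell$. If $X$ is geodesic and non-branching, then $\mu(a,b)=\sum_k\int_{B_k(a,b)}q^{\mathrm{length}}d\chi$, where $B_k(a,b)$ is the basis of $\bigoplus_\ell H^\ell_{2k}(a,b)$.
\item[(b)]
The total cohomology of $\Omega^{\le\ell}(a,b)$ is finitely generated, and
$$
[(Z\mu)(a,b)]_\ell=[(\mu Z)(a,b)]_\ell=\chi(\Omega^{\le\ell}(a,b)).
$$
\item[(c)]
The function $w=\mu\one$ is a weighting.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $X$ is finite, then $K=I-Z$. So $(-1)^kK^k(a,b)$ counts the proper $k$-chains by length, and $\mu(a,b)$ is the graded Euler characteristic of the magnitude complex. In the geodesic case, the part of $B_k(a,b)$ over $\varphi$ has Euler characteristic $\prod_i(\chi(\Geod(\varphi_{i-1},\varphi_i))-1)$. Hence the $k$th integral is $K^k(a,b)$.

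(b) We apply Theorem \ref{thm:ss} with $R=\{(a,b)\}$. Only finitely many columns are non-zero. For $k\ge1$ and $J\subset\{1,\ldots,k\}$, let $N_J$ be the compact definable space of chains in $\widehat P^{\le\ell}_{k+1}(a,b)$ together with a geodesic from $x_{i-1}$ to $x_i$ for each $i\in J$. Apply the triangle \eqref{eq:K} to each factor of $\K_k$. By (C2), $E_k^*$ is obtained from the groups $H^*(N_J)$, shifted by $k-|J|$, through finitely many long exact sequences. It is therefore finitely generated, with Euler characteristic
$$
\sum_J(-1)^{k-|J|}\chi(N_J)
=\int_{\widehat P^{\le\ell}_{k+1}(a,b)}\prod_{i=1}^k\bigl(\chi(\Geod(x_{i-1},x_i))-1\bigr)d\chi
=[(K^kZ)(a,b)]_\ell .
$$
The column $k=0$ and the space $\Omega^{\le0}(a,b)$ together contribute $[Z(a,b)]_\ell$. Summation proves the formula for $\mu Z$. Reversing paths, we see that $\mu Z$ is symmetric. Hence it equals its transpose $Z\mu$.

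(c) The number $[((K+Z)\one)(a)]_s$ is the Euler characteristic of the space of geodesics from $a$ of duration at most $s$. This space is compact and contractible. So $(K+Z)\one=\one$, and by (b)
$$
Z\mu\one=\mu Z\one=\mu(I-K)\one=\one. \qedhere
$$
\end{proof}

\begin{rem}
The Euler characteristic of a basis is a sensible substitute for the rank. Suppose that an isomorphism $\Z[B]\to\Z[B']$ and its inverse have constructible matrices $M$ and $M'$. Their columns have finite support, so that their products are Euler integrals. Then
$$
\chi(B)=\iint M'(x,x')M(x',x)\,d\chi(x')\,d\chi(x)=\chi(B').
$$
\end{rem}

\begin{cor} \label{cor:torus}
Suppose that a compact torus $G$ acts on $X$ definably by isometries. Then $|X|_\chi=|X^G|_\chi$, where the fixed point set has the restricted metric. If $X^G$ is finite, this is its ordinary magnitude.
\end{cor}

\begin{proof}
The orbits outside $X^G$ are tori of positive dimension, so they have $\chi=0$. By definable choice and Fubini's theorem, an invariant constructible function has the same integral over $X$ and over $X^G$. Now $w=\mu\one$ is invariant, and so is $b\mapsto q^{d(a,b)}w(b)$ for $a\in X^G$. Hence $w$ restricts to a weighting on $X^G$ with the same integral.
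\end{proof}

\subsection{Blurred magnitude homology}

The chains of length less than $\ell$, with arbitrary endpoints, form a simplicial set $N^\ell$ under deletion and repetition of points. No topology is involved in it. Its homology $H_n^{<\ell}(X)$ is the strict version \cite{I-X} of the \textit{blurred magnitude homology} \cite{O}.

Let $\Sigma^\ell$ be the simplicial set whose $n$-simplices are the continuous maps $\sigma=(\sigma_0,\ldots,\sigma_n)$ from $\Delta^n$ to the space of $n$-chains of length less than $\ell$. It is the diagonal of the bisimplicial set of singular simplices of these spaces, and contains $N^\ell$ as the constant maps. The next lemma, which holds for any metric space, is an analogue of the comparison of Vietoris complexes with their metric thickenings \cite{Gi}.

\begin{lem} \label{lem:discrete}
The inclusion $N^\ell\subset\Sigma^\ell$ induces an isomorphism in homology.
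\end{lem}

\begin{proof}
Fix a degree $j$ and $s<\ell$, and take $\eta>0$ with $2(j+2)\eta<\ell-s$. Let $\Sigma'\subset\Sigma^s$ consist of the $\sigma$ such that each $\sigma_i$ maps into an open ball of radius $\eta/2$. The theorem on small simplices, applied in each simplicial degree before taking the diagonal, gives $H_*(\Sigma')\cong H_*(\Sigma^s)$.

Let $e_i$ be the vertices of $\Delta^n$, and put $r(\sigma)=\langle\sigma_0(e_0),\ldots,\sigma_n(e_n)\rangle$. This is a simplicial map which is the identity on $N^s$. A simplicial homotopy from $r$ to the inclusion is given as follows: for a monotone $\tau:[n]\to[1]$, replace $\sigma_i$ by the constant $\sigma_i(e_i)$ whenever $\tau(i)=0$. In dimension $n$, these operations increase lengths by at most $2n\eta$. So for $n\le j+2$ all lengths stay below $\ell$.

Consequently a class in $H_j(\Sigma^s)$ has its image in $H_j(\Sigma^\ell)$ represented in $N^\ell$, and a class in $H_j(N^s)$ which dies in $\Sigma^s$ dies in $N^\ell$. Since $N^\ell=\bigcup_{s<\ell}N^s$ and $\Sigma^\ell=\bigcup_{s<\ell}\Sigma^s$, the lemma follows.
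\end{proof}

\begin{thm} \label{thm:blurred}
Let $X$ be a compact definable metric space with $\iota(X)>0$, and let $\ell>0$. Then $\bigoplus_nH_n^{<\ell}(X)$ is finitely generated, and
$$
\sum_n(-1)^n\rank H_n^{<\ell}(X)=\lim_{s\uparrow\ell}\,[\,|X|_\chi]_s .
$$
\end{thm}

\begin{proof}
If $R$ is $X\times X$ or $\{a\}\times X$, then shortening paths retracts $\Omega^{\le s}(R)$ onto $\Omega^{\le0}(R)$. For these $R$, Theorem \ref{thm:positive} thus gives
\begin{equation} \label{eq:vanish}
H_c^*(P_n^{\le s}(R))=0\qquad(n\iota>s).
\end{equation}

By Lemma \ref{lem:discrete} and the Eilenberg--Zilber theorem, $H_*^{<\ell}(X)$ is the homology of the double complex of singular chains of the spaces of $n$-chains of length less than $\ell$. We normalize it in the direction of $n$. Take $R=X\times X$, and let $L_n^s\subset\widehat P_n^{\le s}(R)$ be the set of improper chains. We can triangulate $\widehat P_n^{\le s}(R)$ so that the sets $\{x_{i-1}=x_i\}$ are subcomplexes. Hence the $n$th column has homology
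$$
\varinjlim_{s<\ell}H_*(\widehat P_n^{\le s}(R),L_n^s).
$$
This vanishes for $n\iota\ge\ell$ by \eqref{eq:vanish}. For the finitely many other $n$, Hardt triviality of the length function shows that the system is constant for $s$ near $\ell$. So the total homology is finitely generated. For such $s$ and large $m$, its Euler characteristic is
$$
\sum_{n<m}(-1)^n\chi(P_n^{\le s}(R))=\Bigl[\int_X\sum_{n<m}(I-Z)^n\one\,d\chi\Bigr]_s .
$$
Substituting $\one=Zw$, the sum telescopes. By the symmetry of $Z$, the integral equals
$$
|X|_\chi-\int_Xw\cdot(I-Z)^m\one\,d\chi .
$$
Finally $[((I-Z)^m\one)(a)]_t=(-1)^m\chi(P_m^{\le t}(\{a\}\times X))$, which is zero for $t<m\iota$ by \eqref{eq:vanish}. So the last term does not contribute.
\end{proof}

\subsection{The case of Riemannian manifold}

\begin{cor} \label{cor:riemann}
Let $X$ be a closed connected smooth Riemannian manifold, and $a\ne b$ two points which are not conjugate along any local geodesic.
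\begin{enumerate}
\item[(a)]
If $X$ is real analytic, then \eqref{eq:morse} holds.
\item[(b)]
If $X$ has no conjugate points and $n\,\iota(X)>\ell$, then $H_c^*(P_n^{\le\ell}(a,b))$ is concentrated in degree $n-1$. It is free, and its rank is the number of homotopy classes of paths from $a$ to $b$ containing a path of length at most $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
For large $m$, let $Y$ be the space of $m$-chains from $a$ to $b$ with $m\sum_id(x_{i-1},x_i)^2\le\ell^2$. By \cite[Theorems 16.2 and 16.3]{M}, $Y$ has the homotopy type of a finite CW complex with one cell of dimension $\ind\gamma$ for each local geodesic $\gamma$ from $a$ to $b$ of length at most $\ell$.

We check that $Y\simeq\Omega^{\le\ell}(a,b)$. Define $\alpha:Y\to\Omega^{\le\ell}(a,b)$ by concatenating the unique geodesics, and $\beta$ in the other direction by evaluating at equally spaced times. Replace a growing initial part of each of the $m$ pieces of a path by the geodesic. This does not increase the duration, and deforms the identity to $\alpha\beta$. To deform the identity to $\beta\alpha$, evaluate $\alpha(y)$ at times $t_i$ moving linearly from the break times to the equally spaced times. The convex function $m\sum_i(t_i-t_{i-1})^2$ is at most $\ell^2$ at both ends, so that we stay in $Y$.

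Now (a) follows from Theorem \ref{thm:inversion} (b). Without conjugate points, each homotopy class contains exactly one local geodesic, which has index $0$ and is shortest in its class. So (b) follows from Theorem \ref{thm:positive}.
\end{proof}

Consider finally the round sphere $S^m$ of radius $r$. The complex $\K$ is supported on the antipodal pairs, where $\Geod$ is an $(m-1)$-sphere. For $b\neq\pm a$, the $k$th column in Theorem \ref{thm:main2} is therefore a single copy of $A$, in degree $j=k(m-1)$, and is present exactly when
$$
\ell\ge k\pi r+d((-1)^ka,b).
$$
These are the indices and the lengths of the local geodesics from $a$ to $b$. Moreover $K\one=(-1)^{m-1}q^{\pi r}\one$, so that
$$
w=\frac1{1+(-1)^mq^{\pi r}},
\qquad
|S^m|_\chi=\frac{\chi(S^m)}{1+(-1)^mq^{\pi r}} .
$$
The analytic magnitude of the sphere at scale $t$, computed in \cite{W}, is the value of this $w$ at $q=e^{-t}$, multiplied by a polynomial in $t$ with constant term $\chi(S^m)$.

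Corollary \ref{cor:torus} also evaluates cases where the cut locus is complicated. Give the complex Grassmannian the metric in which the distance is the Euclidean norm of the principal angles. The fixed points of the diagonal torus are the coordinate subspaces, and they form a homogeneous finite metric space. Hence the graded Euler characteristic of the magnitude homology is
$$
|\mathrm{Gr}_k(\mathbb{C}^m)|_\chi
=\binom mk\Big/\sum_{i}\binom ki\binom{m-k}i q^{\pi\sqrt i/2}.
$$

\end{document}
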